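\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\SetKwFor{Loop}{repeat}{}{}

\begin{document}

\title{In-place Selection in the Presence of Memory Faults, with Applications to Resilient Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the faulty RAM model an adversary may corrupt memory cells at any time, and only $O(1)$ cells are reliable. Resilient selection asks for a value whose rank in an input of size $n$ is within $\alpha$ of a given $k$, where $\alpha$ is the number of faults that actually occur. Kopelowitz and Talmon solved this problem deterministically in $O(n)$ time with $\Theta(n)$ extra space. Their in-place algorithm is randomized.

The main result of this work is a resilient selection algorithm that is deterministic, is in-place, and runs in $O(n)$ worst-case time. It needs no bound on the number of faults. Apart from permuting the array, it overwrites at most $\alpha$ input elements with copies of other keys. Such overwriting is shown to be necessary: a deterministic comparison-based algorithm that never replicates keys needs $\Omega(n\log\log n)$ time.

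As an application, resilient sorting is solved deterministically in $O(n\log n+\alpha)$ time, and deterministically in-place in $O((n+\alpha)\log n)$ time. Earlier $O(n\log n)$ time algorithms tolerated $O(\sqrt{n\log n})$ faults.
\end{abstract}

\section{Introduction}\label{sec:intro}

A bit in main memory can flip without warning, for instance when the chip is struck by radiation. Classical algorithms have no defence against this, and one wrong stack entry can ruin their entire output. The usual remedy is redundancy, which costs space. This work determines how much extra space is needed for selection in linear time.

\subsection{The Faulty RAM Model}

The faulty RAM (FRAM) of Finocchi and Italiano~\cite{FI08} has cells of $\Theta(\log n)$ bits. A constant number of them are \emph{reliable}, and may hold keys, indices and counters. An adversary may change the content of any other cell at any time, silently and repeatedly. Each such change is a \emph{fault}. The number of faults in an execution is denoted by $\alpha$. The model also provides a bound $\delta\ge\alpha$, which none of the algorithms below uses. An algorithm is \emph{in-place} if it uses only the input array and $O(1)$ further cells.

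\subsection{Previous Work}

\paragraph{Resilient Selection:}
Gieseke, Moruz and Vahrenhold~\cite{GMV12} gave a randomized algorithm with rank error $O(\delta)$. Kopelowitz and Talmon~\cite{KT12} obtained rank error $\alpha$ with two algorithms. One is randomized and in-place, with expected time $O(n+\alpha)$. The other is deterministic with time $O(n)$, but its recursion stack occupies $\Theta(n)$ additional cells.

\paragraph{Resilient Sorting:}
Finocchi, Grandoni and Italiano~\cite{FGI09} sort in $O(n\log n+\alpha\delta)$ time, and \cite{KT12} attains this bound in-place in expectation. Babenko and Pouzyrevsky~\cite{BP12} gave variants of Quicksort with expected time $O(n\log n+\delta\sqrt{n\log n})$ and worst-case time $O(n\log n+\delta\sqrt n\log n)$. With $S$ reliable cells, De Stefani and Silvestri~\cite{DS15} sort in $O(n\log n+\alpha(\delta/S+\log S))$ time.

\subsection{Results}

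\paragraph{Deterministic In-place Resilient Selection Algorithm:}
The main theorem removes the extra space from the deterministic algorithm of~\cite{KT12}, at no cost in asymptotic time or in rank error. It is proved in Section~\ref{sec:select}.

\begin{theorem}\label{thm:main}
There is a deterministic, comparison-based, in-place resilient selection algorithm with worst-case running time $O(n)$. It overwrites at most $\alpha$ input elements, and otherwise only permutes the array.
\end{theorem}

In particular, no element is lost in a fault-free execution.

\paragraph{Lower Bound:}
One would like the algorithm to do nothing but permute the array, as is possible in linear time without faults~\cite{LW88}. Section~\ref{sec:lower} shows that this cannot be achieved.

\begin{theorem}\label{thm:lower}
A deterministic comparison-based resilient selection algorithm that does not replicate keys needs $\Omega(n\log\log n)$ time to select the median, even if $\alpha\le n/10$. This applies to every algorithm that moves keys in the faulty memory only by swaps.
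\end{theorem}

The bound is not shown to be tight. The best upper bound obtained here for such algorithms is $O(n+\alpha\log n)$.

\paragraph{Resilient Quicksort Algorithms:}
The selection loop also splits the array at an exact position. This gives the following theorem, proved in Section~\ref{sec:sort}.

\begin{theorem}\label{thm:sort}
Resilient sorting can be done
\begin{enumerate}
\item deterministically in $O(n\log n+\alpha)$ time, with $O(n)$ extra cells;
\item deterministically and in-place in $O((n+\alpha)\log n)$ time;
\item in-place in $O(n\log n+\alpha)$ expected time.
\end{enumerate}
None of these algorithms overwrites an element.
\end{theorem}

All three bounds are optimal for $\alpha=O(n)$, and the first and third are optimal for $\alpha=O(n\log n)$. No optimality is claimed for larger $\alpha$.

Theorem~\ref{thm:sort} goes below a bound that is often quoted as tight: by~\cite{FI08}, comparison-based sorting in $O(n\log n)$ time tolerates only $O(\sqrt{n\log n})$ faults. The algorithms here compare many elements with a single pivot held in reliable memory, just as the partition procedure of~\cite{KT12} does. The theorem shows that the lower bound does not extend to the model in which this is allowed. A similar limitation of the lower bound for priority queues is pointed out in~\cite{DS15}.

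\subsection{Recursion Without Extra Space}

Three ideas are taken from~\cite{KT12}: checking each recursive call and charging repetitions to faults, keeping $O(1)$ reliable bits per level, and clamping values into a reliable interval. The obstacle to working in-place is that the subarrays of the recursion are nested, so one fault can contribute to a failure on every level. Giving each call a private copy of its input prevents this, but requires room. The room is found as follows.

\begin{enumerate}
\item \emph{Direction:} A fault that increases a value cannot make the answer too small. Neither can a second decrease of the same element. Each such fault therefore leaves enough slack to give up one element and treat it as small.
\item \emph{Detection:} If one call gets a pivot that is too high 40 times, then many faults of these two kinds have occurred. They pay for all the workspace that the call needs. Pivots that are too low are symmetric.
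\item \emph{Bounded Repetition:} Until then a call makes at most 79 attempts, each on a subarray 256 times smaller. These cost linear time in total.
\end{enumerate}

No attempt is made to optimize constants.

\subsection{Related Work}

\paragraph{Comparator Networks:}
The subarray for a recursive call is prepared with the halvers of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS83}, in place of the groups of five of~\cite{BFPRT73}. Halvers have been used for selection before, for example in~\cite{Pip91}.

\paragraph{Unreliable Comparisons:}
Selection has also been studied when comparisons err at random~\cite{HLR22}, and when corrupted elements answer comparisons arbitrarily~\cite{DH24}. In those models a pivot cannot be made trustworthy by moving it to reliable memory.

\subsection{Organization}

Section~\ref{sec:prelim} contains definitions and basic procedures. Section~\ref{sec:pivot} finds a pivot, and Section~\ref{sec:select} uses it for selection. The recursion stack is treated in Section~\ref{sec:stack}. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:sort} deals with sorting.

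\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

The input is an array $X[1,n]$ of values from a totally ordered set. Each input item is an \emph{element}. An element keeps its identity when it is moved, and a fault that hits it changes its \emph{value}. A fault is \emph{raising} if it increases the content of a cell, and \emph{lowering} if it decreases it. A \emph{first lowering} is a lowering fault that hits an element not previously hit by a lowering fault. A \emph{first raising} is defined symmetrically.

Swaps and compare-exchanges pass through reliable memory and are treated as atomic. This loses no generality, since a fault on a cell between its being read and its being written back is erased.

\begin{definition}\label{def:select}
A \emph{resilient selection algorithm} receives $X$ and $k\in[1,n]$, and returns a value $e$ such that at least $k-\alpha$ input values are $\le e$ and at least $n-k+1-\alpha$ input values are $\ge e$.
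\end{definition}

For distinct inputs this implies the requirement of~\cite{KT12}, that the rank of $e$ lies in $[k-\alpha,k+\alpha]$. For $\alpha=0$ it forces the $k^{th}$ smallest value, and for $\alpha\ge n$ every value is correct.

\begin{definition}
A \emph{resilient splitting algorithm} receives $X$ and $k$, and permutes $X$ so that no uncorrupted element of $X[1,k]$ exceeds an uncorrupted element of $X[k+1,n]$. A \emph{resilient sorting algorithm} permutes $X$ so that the uncorrupted elements are in order.
\end{definition}

Throughout, $c=256$. A \emph{window of level $j$} is a block of $c^j$ consecutive cells.

\subsection{Basic Procedures}

The usual three-way partition around a reliable value examines each element once and moves elements only by swaps. It takes linear time and $O(1)$ reliable cells.

The second procedure needs an expander. Join each $(x,y)\in\mathbb Z_q^2$ to $(x\pm2y,y)$, $(x\pm(2y+1),y)$, $(x,y\pm2x)$ and $(x,y\pm(2x+1))$. For every $q$, all nontrivial eigenvalues of this 8-regular multigraph have absolute value at most $5\sqrt2<8$ (\cite{GG81}; see \cite[Theorem~8.2]{HLW06}). Put $\varepsilon=1/(8c)$ and $N=q^2$, and let $G$ be the $t^{th}$ power of this graph, for a constant $t$ with $(5\sqrt2/8)^t\le\varepsilon$. By the expander mixing lemma \cite[Lemma~2.5]{HLW06}, any two vertex sets of size greater than $\varepsilon N$ are joined by an edge of $G$. The degree of $G$ is constant, and its edges are computed in constant time each.

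\begin{lemma}\label{lem:sieve}
There is a procedure \emph{Sieve} that permutes a window $W$ of size $m=c^j$, $j\ge1$, in $O(m)$ time with $O(1)$ reliable cells, and has the following property for every value $p$. If at most $m/4$ entries of $W$ are $\ge p$ at the start, then at the end the number of entries $\ge p$ in the first quarter of $W$ is at most $m/(16c)$ plus the number of raising faults that hit $W$ in the meantime. The same holds with $\le p$ and lowering faults.
\end{lemma}

\begin{proof}
The number $N=m/4$ is a square. For blocks $A,B$ of size $N$, let \emph{Halve}$(A,B)$ go over all ordered pairs $(u,v)$ adjacent in $G$, and compare-exchange $A[u]$ with $B[v]$, leaving the smaller value in $A$. Let $M,L,H$ be the first three quarters of $W$. \emph{Sieve} runs \emph{Halve}$(L,M)$, \emph{Halve}$(M,H)$ and \emph{Halve}$(L,M)$.

Assume first that there are no faults. During \emph{Halve}$(A,B)$ the entries of $A$ only decrease and those of $B$ only increase, so at the end $A[u]\le B[v]$ for all adjacent $u,v$. Suppose that at most $N$ entries of $A\cup B$ are $\ge p$, and that $h$ of them end in $A$. Then at least $h$ entries of $B$ are $<p$. No edge joins these two sets, so $h\le\varepsilon N$. Symmetrically, if at most $N$ entries are $\le p$, then at most $\varepsilon N$ of them end in $B$.

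For entries $\le p$, apply this to the last call. For entries $\ge p$, the first call leaves at most $\varepsilon N$ of them in $L$ and the second leaves at most $\varepsilon N$ in $M$. So $M$ ends with at most $2\varepsilon N=m/(16c)$ of them.

Now compare a faulty execution with the fault-free one from the same start. Let $\Phi$ count the cells that are $\ge p$ in the former but not in the latter. Consider a compare-exchange on two cells, of which $i$ are $\ge p$ in the faulty execution and $i'$ in the other. These cells contribute at least $\max(i-i',0)$ to $\Phi$ before the operation, and exactly that much after it. So $\Phi$ grows only at raising faults, by at most one each. The case of $\le p$ is symmetric. \qed
\end{proof}

\section{Resilient Pivot Procedure}\label{sec:pivot}

\subsection{Algorithm Description}

Given a window of size $m$, the procedure \emph{Pivot} returns a value $p$ only after a scan of the window has seen at least $m/8$ entries $\ge p$ and at least $m/8$ entries $\le p$. An iteration of its loop is a \emph{round}. A failed round is \emph{too high} if fewer than $m/8$ entries were $\ge p$, and \emph{too low} otherwise.

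The procedure may use buffers $B_0,B_1,\ldots$, where $B_i$ has $c^i$ cells. They are laid out consecutively, outside the top window. A call of level $j$ uses only $B_0,\ldots,B_{j-1}$, whose total size is
\[
w_j=\frac{c^j-1}{c-1}\le 2c^{j-1}.
\]

\begin{algorithm}[ht]
\lIf{$j=0$}{\Return $W[1]$}
$m\leftarrow c^j$, $high\leftarrow0$, $low\leftarrow0$\;
\Loop{}{
  Sieve($W$)\;
  $W'\leftarrow$ the window $W[1,m/c]$\;
  \lIf{$copy$}{copy $W'$ into $B_{j-1}$, and let $W'$ be $B_{j-1}$}
  $p\leftarrow$ Pivot($W'$, $j-1$, $copy$)\;
  scan $W$, counting the entries $\ge p$ and the entries $\le p$\;
  \lIf{both counts are at least $m/8$}{\Return $p$}
  \If{the version is adaptive and $copy$ is false}{
    increment $high$ if the round was too high, and $low$ otherwise\;
    \lIf{$high=40$}{$a\leftarrow\max(a,w_j-b)$, $copy\leftarrow$ true}
    \lIf{$low=40$}{$b\leftarrow\max(b,w_j-a)$, $copy\leftarrow$ true}
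  }
}
\caption{Pivot($W$, $j$, $copy$)}
\end{algorithm}

The flag $copy$ is local to each call. There are three versions.
\begin{itemize}
\item In the \emph{permuting} version $copy$ is always false, and no buffer is used.
\item In the \emph{copying} version $copy$ is always true.
\item In the \emph{adaptive} version $copy$ starts as false, and a call \emph{switches} to copying after 40 failures of one kind. Two global reliable counters $a,b$ start at zero and record the workspace claimed. Only the first $a+b$ buffer cells are ever used.
\end{itemize}

\subsection{Analysis}

\begin{lemma}\label{lem:round}
During a round that is too high, on a window $W$ of size $m$, either
\begin{enumerate}
\item[(i)] more than $m/8$ faults hit $W$, or
\item[(ii)] at least $m/(16c)$ raising faults hit $W\cup W'$.
\end{enumerate}
The same holds for a round that is too low, with lowering faults in (ii).
\end{lemma}

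\begin{proof}
Let $p$ be the value returned by the recursive call. The round, including its recursive call, only permutes $W$. Suppose that more than $m/4$ entries of $W$ are $\ge p$ when the round starts. The scan sees fewer than $m/8$ such entries, so (i) holds.

Otherwise Lemma~\ref{lem:sieve} applies. After \emph{Sieve}, at most $m/(16c)+\rho$ entries of $W[1,m/c]$ are $\ge p$, where $\rho$ counts the raising faults on $W$ during \emph{Sieve}. The recursive call only permutes $W'$, and it saw at least $m/(8c)$ entries $\ge p$ there. Each of these either was $\ge p$ after \emph{Sieve} or has since suffered a raising fault in $W\cup W'$. This gives (ii). The other case is symmetric. \qed
\end{proof}

The point of the lemma is that the fraction $1/8$ in (i) does not depend on $c$, while the cheaper alternative (ii) has a known direction.

\begin{lemma}\label{lem:pivottime}
Suppose that $\beta$ faults occur during a call on a window of size $m=c^J$. The call takes $O(m+\beta)$ time in the copying and adaptive versions, and $O(m+\beta(J+1))$ time in the permuting version.
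\end{lemma}

\begin{proof}
Let $r_i$ be the number of rounds of level $i$, and $f_i$ the number of those that fail. A call of level 0 counts as one successful round. Every round of positive level makes one call, and every call has one successful round. So $r_J=1+f_J$, and $r_i=r_{i+1}+f_i$ for $i<J$. A round of level $i$ costs $O(c^i)$ apart from its recursive call. The total time is therefore
\[
O\Big(\sum_i r_ic^i\Big)=O\Big(m+\sum_i f_ic^i\Big).
\]
By Lemma~\ref{lem:round}, a failed round of level $i$ can be charged to $c^i/(16c)$ faults that hit its windows $W,W'$ while it runs. Rounds of one level are disjoint in time, so a fault is charged at most once per level. This proves the permuting bound. In the copying version, windows of different levels are disjoint. A fault is then charged on at most two levels, which proves the copying bound.

In the adaptive version, the part of a level $i$ call that follows its switch is an execution of the copying version. It costs $O(c^i)$ plus $O(1)$ per fault occurring in it, and such parts are disjoint in time. Before switching, a call has at most 79 rounds. So, apart from $O(\beta)$, the time satisfies $T_i\le79\,T_{i-1}+O(c^i)$. Since $79<c$, it follows that $T_J=O(m)$. \qed
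\end{proof}

\begin{lemma}\label{lem:slack}
At the end of a top-level call of the adaptive version, the faults that occurred during it include at least $a$ that are not first lowerings, at least $b$ that are not first raisings, and at least $a+b$ in total.
\end{lemma}

\begin{proof}
Consider a call of level $j$ that switches because $high=40$, and let $m=c^j$. Its window holds the same $m$ elements throughout. If at least 32 of its 40 too-high rounds satisfy (ii) of Lemma~\ref{lem:round}, then at least $2m/c$ raising faults occurred. Otherwise at least 9 of them satisfy (i), so more than $9m/8$ faults hit these $m$ elements. At most $m$ of those faults are first lowerings. In both cases, at least $2m/c\ge w_j$ faults during the call are not first lowerings.

If this switch increases $a$, then afterwards $a\le a+b=w_j$. The symmetric statements hold for a switch that increases $b$. The three claims follow by considering the last increase of $a$, of $b$, and of either. \qed
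\end{proof}

\section{Deterministic In-place Resilient Selection Algorithm}\label{sec:select}

\subsection{Algorithm Description}

The outer loop follows Hoare's algorithm~\cite{Hoa61}, with the clamping of~\cite{KT12}. It keeps an \emph{active range} $X[l,r]$ that contains position $k$, and two values $lb\le ub$. Write $\bar x=\min(\max(x,lb),ub)$. All scalar variables are reliable.

\begin{algorithm}[ht]
$l\leftarrow1$, $r\leftarrow n$\;
$lb,ub\leftarrow$ the smallest and largest values seen in one scan of $X$\;
\Loop{}{
  $s\leftarrow r-l+1$, $a\leftarrow0$, $b\leftarrow0$\;
  $m\leftarrow$ the largest power of $c$ that is at most $\lceil s/2\rceil$\;
  $p\leftarrow$ Pivot($X[l,l+m-1]$, $\log_c m$, false)\;\label{line:pivot}
  fill $a$ of the last $a+b$ cells of $X[l,r]$ with $lb$, and the other $b$ with $ub$\;\label{line:fill}
  $p\leftarrow\bar p$\;
  partition $X[l,r]$ into the elements $x$ with $\bar x<p$, $\bar x=p$, and $\bar x>p$\;
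  let $X[l',r']$ be the middle part, which may be empty\;
  \lIf{$k<l'$}{$r\leftarrow l'-1$, $ub\leftarrow p$}
  \lElseIf{$k>r'$}{$l\leftarrow r'+1$, $lb\leftarrow p$}
  \lElse{\Return $p$}
}
\caption{Select($X$, $k$)}
\end{algorithm}

Line~\ref{line:pivot} uses the adaptive version, with the buffers laid out leftwards from $X[r]$. They do not meet the window, because their total size is at most $(m-1)/(c-1)\le s-m$. An element whose cell becomes workspace is regarded as keeping its value until line~\ref{line:fill} \emph{fills} it with $lb$ or $ub$. Faults on the cell in between hit a copy, and not that element.

\emph{Select} can also be run with the permuting version, or with the copying version and buffers outside $X$. Then $a=b=0$, and $X$ is only permuted.

\subsection{Analysis}

Say that an element \emph{has been} $\le v$ if its value was $\le v$ at some moment so far, and likewise for $\ge v$.

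\begin{lemma}\label{lem:invariant}
The following hold for any choice of pivots. Every active element has been $\ge lb$ and has been $\le ub$. When $e$ is returned, every element of $X[1,k]$ has been $\le e$, and every element of $X[k,n]$ has been $\ge e$.
\end{lemma}

\begin{proof}
The first claim is maintained together with the following one: the elements left of $l$ have been $\le lb$, and those right of $r$ have been $\ge ub$. Both hold after the initial scan. Faults, fills and permutations of the active range do not affect them.

Consider a partition, and note that $lb\le p\le ub$. If an active element is read with value $x$ and $\bar x\le p$, then $x\le p$ or $p=ub$. Either way the element has been $\le p$. So after the partition all elements of $X[1,r']$ have been $\le p$. Symmetrically, all elements of $X[l',n]$ have been $\ge p$. This preserves both claims if the loop continues, and gives the conclusion if $l'\le k\le r'$. \qed
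\end{proof}

\begin{lemma}\label{lem:selecttime}
\emph{Select} takes $O(n+\alpha)$ time with the adaptive or the copying version, and $O(n+\alpha\log n)$ time with the permuting version.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pivottime}, it suffices to show that the values of $s$ sum to $O(n+\alpha)$. Note that $m\ge s/(2c)$. The iterations with at least $m/16$ faults contribute at most $32c\alpha$ to the sum.

Consider any other iteration. \emph{Pivot} saw at least $m/8$ elements that are at most its answer, and more than $m/16$ of them are unchanged when the partition reads them. Clamping is monotone, so they do not go to the right part. Similarly, more than $m/16$ elements do not go to the left part. Hence the algorithm returns, or $s$ drops by at least $s/(32c)$. These iterations contribute $O(n)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Call an element \emph{lowered} if it is ever hit by a lowering fault or filled with $lb$. An element that is not lowered never has a value below its input value. Indeed, it changes only by raising faults and by fills with $ub$, and by Lemma~\ref{lem:invariant} $ub$ is at least one of its earlier values.

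Iterations are disjoint in time. So by Lemma~\ref{lem:slack}, the total number of fills with $lb$ is at most the number of faults that are not first lowerings. The number of elements hit by a lowering fault equals the number of first lowerings. Hence at most $\alpha$ elements are lowered.

Let $e$ be the output. All $k$ elements of $X[1,k]$ have been $\le e$, so at least $k-\alpha$ of them have input value $\le e$. Symmetrically, at least $n-k+1-\alpha$ input values are $\ge e$. Thus $e$ is correct. Lemma~\ref{lem:slack} also shows that at most $\alpha$ elements are overwritten.

It remains to remove $\alpha$ from the running time. By Lemma~\ref{lem:selecttime}, there is a constant $C_0$ such that every execution has at most $C_0(n+\alpha)$ steps. Count the steps, and return $ub$ as soon as the count exceeds $2C_0n$. At that moment more than $n$ faults have occurred, since otherwise continuing without further faults would violate the bound. Every output is then correct, and trivially at most $n\le\alpha$ elements have been overwritten.

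No cell outside $X$ is used, except for $O(1)$ reliable cells (Section~\ref{sec:stack}). \qed
\end{proof}

\section{Recursion Implementation}\label{sec:stack}

A suspended call of \emph{Pivot} needs only $high$, $low$ and $copy$, which take 13 bits. There are $O(\log n)$ levels, so the whole stack fits in $O(1)$ reliable cells. There is a single call site, so no return address is stored. No key, loop index or scan counter has to survive a recursive call, and the returned value is passed in one reliable cell.

The current level $j$ and the numbers $c^j$ and $w_j$ are global, and are updated in constant time on each call and return. The current window is $B_j$ if the flag of the parent is set. Otherwise it consists of the first $c^j$ cells of the top window. In either case its address is found in constant time.

\section{A Lower Bound for Non-replicating Algorithms}\label{sec:lower}

In this section keys are indivisible. They can be copied between the faulty memory and $S$ reliable \emph{registers}, and are compared while in registers. The output is the content of a register. The faulty memory is unlimited, and so is reliable memory for data other than keys. An algorithm is \emph{non-replicating} if each element that has no copy in a register has at most one copy in the faulty memory. A corrupted copy still counts as a copy of its element.

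Theorem~\ref{thm:lower} follows from the next statement, applied with $k=\lceil n/2\rceil$.

\begin{theorem}\label{thm:lowerprecise}
For every $S$ there is a $\gamma>0$ such that the following holds for all large $n$. Every deterministic non-replicating algorithm with $S$ registers has an execution, on $n$ distinct values and with at most $n/10$ faults, in which it either makes more than $\gamma n\log\log n$ steps or returns a value that is below all input values or above all of them.
\end{theorem}

The adversary slowly slides every key that stays long in a register towards an extreme. Each slide requires faults only in a small initial part of the history. Put $C=\gamma\log\log n$ and $T=Cn$, and let
\[
g=\lceil\log_2(S^2+1)\rceil,\quad D=\lceil30(g+2S)C\rceil,\quad \eta=2^{-(D+g+S+1)},\quad K=\lceil120SC\rceil .
\]
The adversary plays until the algorithm halts or has made $T$ steps. The input and the faults are fixed afterwards.

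\subsection{Visits and Walls}

A \emph{visit} of an element is a maximal period during which some register holds a copy of it. At most $S$ visits are \emph{live} at once, and at most $T$ visits start. When a visit starts, the adversary announces its place in the order of the live visits. This determines the outcome of every comparison.

Each element $x$ has an open dyadic interval $I_x$, initially $(0,1)$, which only shrinks. Such intervals are a standard device in comparison lower bounds; see, e.g., \cite{BGLY81}. The \emph{depth} of $x$ is $\log_2(1/|I_x|)$. If the $i^{th}$ element has depth at least $D$ at the end of a visit, it is \emph{retired} and gets the value $-i$ for good. Its later visits are ordered by this value, below all visits of unretired elements, and are ignored from now on.

Every other visit has a \emph{location}. A visit of $x$ starts as \emph{unpaid}, and its location is then the current interval $I_x$. To \emph{pay} for it is to replace this location by a multiple of $\eta$ in $I_x$. Paid visits may be moved later. The adversary maintains the following invariant.
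\begin{quote}
$(*)$ If $u$ was announced to be smaller than $v$, then no point in the location of $u$ exceeds a point in the location of $v$.
\end{quote}
Shrinking and paying preserve $(*)$.

\begin{lemma}\label{lem:realize}
If $(*)$ holds at the end, then the announced execution occurs on some input of distinct values in $(0,1)$, with two faults per paid visit and one per retired element. Visits located at $0$ have values below all input values, and visits located at $1$ have values above them.
\end{lemma}

\begin{proof}
Choose distinct input values, one in each final $I_x$, and give each unpaid visit the input value of its element. The announcements extend to a linear order of all visits, because each new visit can be inserted between its live neighbours. Give each paid visit a value very close to its location, breaking ties by this order. Since the intervals are open, $(*)$ implies that all announcements are true.

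Just before a paid visit starts, one fault writes its value into the only copy of the element. Just after it ends, another fault restores the only copy, if there is one. A retirement likewise takes one fault. \qed
\end{proof}

At any time the adversary has a set of \emph{walls}. These are $0$, $1$, and at most $S^2$ multiples of $\eta$ in $(0,1)$. Each wall $w\in(0,1)$ has the \emph{zone} $(w-\eta,w]$. Live paid visits will always be located on walls.

When a visit of $x$ starts, $I_x$ is cut into $2^g>S^2$ equal open intervals. A zone meets at most one of them, and $I_x$ is replaced by one that meets no zone. Then $I_x$ is separated from the interval of each other live unpaid visit in turn. Two equal intervals are replaced by different halves. Of two strictly nested intervals, the larger is replaced by its half that avoids the smaller. The location of the new visit is now disjoint from all other live locations, and the adversary announces the resulting order.

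The depth of $x$ was below $D$, and no other depth is raised beyond the new depth of $x$. So depths never exceed $D+g+S$, and every interval has its endpoints and an interior point at multiples of $\eta$. A visit increases the sum of the depths by at most $g+2S$. The number of retired elements is therefore at most
\begin{equation}\label{eq:retired}
(g+2S)T/D\le n/30 .
\end{equation}

Paid visits are moved as follows. To \emph{warp} the visits that started after some moment is to apply a nondecreasing map $\psi:[0,1]\to[0,1]$ to their locations. This preserves $(*)$ under two conditions:
\begin{enumerate}
\item $\psi$ fixes the intervals of the unpaid ones pointwise;
\item the visits that were live at that moment are located at fixed points of $\psi$.
\end{enumerate}
The reason is that the warped visits were ordered only against one another and against those live visits.

\subsection{Adversary Description}

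Time is measured by the number of visits that start. The adversary uses a recursive procedure \emph{Clear}$(s,Z)$, where $Z$ is the current set of walls. It is called when all live visits are on $Z$. It runs only while at most $s$ live visits are off $Z$, and may be interrupted by an enclosing call. It moves only visits that start during the call. If it returns, then all live visits are on $Z$ again. Define
\[
A_0=0,\qquad \tau_s=Ks(A_{s-1}+1),\qquad A_s=\tau_s(K+2)^{1/\eta}\quad(s\ge1).
\]

For $s=0$ no visit can start, and the call just waits to be interrupted. For $s\ge1$, the call first waits until $\tau_s$ visits have started. It then pays for the at most $s$ live visits that are off $Z$. Their locations form a set $P$ of new walls, disjoint from $Z$. The call returns as soon as $P$ is empty. Until then it works in \emph{stages}.

Suppose that a stage begins when the call has lasted $t$ visits. The stage runs \emph{Clear}$(s-1,Z\cup P)$ again and again. It ends at the first moment at which no inner call is running and the stage has lasted at least $Kt$ visits. Two operations change $P$.

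\subsubsection{Drop}
This is done whenever $P$ is nonempty and no live visit is on it. If an inner call is running, it is interrupted, and the walls created within it are discarded. All visits that started in it are paid for and warped by the following map, where $w=\max P$. The points strictly between $w$ and the next wall of $Z$ above it go up to that wall. Every other point goes down to the nearest wall of $Z\cup P$ at or below it. Finally, whether or not an inner call was running, $w=\max P$ is removed from $P$.

The map is nondecreasing and fixes $Z\cup P$, so the warp preserves $(*)$. Only $w$ is mapped to $w$, so afterwards all live visits are on the remaining walls. Drops also ensure that some live visit is on $P$ whenever an inner call runs. Hence at most $s-1$ live visits are then off $Z\cup P$, as the inner call requires.

\subsubsection{Slide}
This is done at the end of a stage, when all live visits are on $Z\cup P$. All visits that started in the call before this stage are paid for. Then all visits that started in the call are warped by the map that sends the zone of each $w\in P$ to $w-\eta$, and fixes all other points. Finally $P$ is replaced by $\{w-\eta:w\in P\}\setminus Z$.

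The map is nondecreasing and fixes $Z$. The visits of the call that are still unpaid started in this stage, so their intervals avoid the zones of $P$. The warp therefore preserves $(*)$, and all live visits are again on walls.

\subsection{Analysis}

The set $P$ never grows. So the nested calls under \emph{Clear}$(S,\{0,1\})$ hold at most $S^2$ walls besides $0$ and $1$, as assumed.

\begin{lemma}\label{lem:clear}
A call \emph{Clear}$(s,Z)$ lasts at most $A_s$ visits. If it returns after $L$ visits, then at most $2sL/K$ visits were paid for during it.
\end{lemma}

\begin{proof}
The proof is by induction, and the case $s=0$ is trivial. Since $t\ge\tau_s\ge A_{s-1}$, a stage lasts at most $Kt+A_{s-1}\le(K+1)t$ visits. So it multiplies the age of the call by at most $K+2$. Each slide lowers every wall of $P$ by $\eta$, and $0\in Z$. Hence there are at most $1/\eta$ stages, which gives the first claim.

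Creating $P$ pays for at most $s$ visits. There are at most $s$ drops, and each interrupted inner call contains at most $A_{s-1}$ visits. Together these account for at most $\tau_s/K\le L/K$ payments. All visits paid for by slides started before the last completed stage. That stage was at least $K$ times as long as the part of the call preceding it, so there are at most $L/K$ such visits. By induction, the inner calls that returned paid for at most $2(s-1)L/K$ visits. The sum is at most $2sL/K$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lowerprecise}]
The adversary runs \emph{Clear}$(S,\{0,1\})$ repeatedly. When the game ends, it pays for all visits of the unfinished call, and warps them by sending $(0,1)$ to $0$. Every live visit is now located at $0$ or $1$, or belongs to a retired element. By Lemma~\ref{lem:realize}, if the algorithm has halted then its output is below or above all input values.

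For fixed $S$ one has $K=O(C)$ and $1/\eta=2^{O(C)}$, so $\log A_S=2^{O(C)}$. If $\gamma$ is small enough, then $A_S\le n/120$ for all large $n$. By Lemma~\ref{lem:clear}, the number of paid visits is at most $2ST/K+A_S\le n/40$. By Lemma~\ref{lem:realize} and~\eqref{eq:retired}, the number of faults is at most $n/20+n/30<n/10$. \qed
\end{proof}

\section{Resilient Quicksort Algorithms}\label{sec:sort}

Splitting was done in $O(n+\alpha\delta)$ time in~\cite{KT12}. The factor $\delta$ can be removed. For the randomized bound, as in~\cite{KT12}, the adversary does not see the coins, so it cannot corrupt a cell between its random choice and its being read. If $\alpha$ depends on the coins, it is replaced by its expectation.

\begin{lemma}\label{lem:split}
Resilient splitting can be done deterministically in $O(n+\alpha)$ time with $O(n)$ extra cells, deterministically and in-place in $O(n+\alpha\log n)$ time, and in-place in $O(n+\alpha)$ expected time.
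\end{lemma}

\begin{proof}
Run \emph{Select} with no step limit, and with a pivot rule that only permutes $X$. An uncorrupted element never changes its value. So by Lemma~\ref{lem:invariant}, the final array is split at $k$. The copying and permuting versions give the first two bounds, by Lemma~\ref{lem:selecttime}.

For the third bound, read $p$ from a uniformly random active cell. Call the iteration \emph{good} if, at that moment, at least $s/4$ active entries are $\le p$ and at least $s/4$ are $\ge p$. Given the past, this has probability at least $1/2$. A good iteration suffers at least $s/8$ faults, or returns, or reduces $s$ by at least $s/8$. So the values of $s$ in good iterations sum to $O(n+\alpha)$. The expected sum over all iterations is at most twice the expected sum over the good ones. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sort}]
The array is split level by level, as in~\cite{KT12}. For $d=\lceil\log_2n\rceil,\ldots,1$, cut $X$ into consecutive blocks of $2^d$ cells, of which the last may be shorter. Split each block that has more than $2^{d-1}$ cells after its first $2^{d-1}$ cells. This needs only $O(1)$ reliable cells beyond those of the splitting algorithm.

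Any two uncorrupted elements are separated by one of these splits. That split puts them in order, and they stay on their respective sides afterwards. The block sizes sum to $O(n\log n)$, and each fault occurs during at most one split. The three bounds now follow from Lemma~\ref{lem:split}. \qed
\end{proof}

\end{document}
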